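\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{{\tt arXiv:#1}}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\ini}{in}

\title[Hilbert series via column deletion]{Hilbert series of symmetric ideals\\ via column deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

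\begin{abstract}
Let $I$ be a homogeneous ideal in the polynomial ring on an $r \times \infty$ matrix of variables, and suppose that permuting the columns preserves $I$. By a theorem of Nagel--R\"omer, reproved by Krone--Leykin--Snowden with regular languages, the Hilbert series $H_I(s,t)$ is rational. We prove this from first principles with a single recursion, obtained by deleting the first column of a monomial. The same recursion computes the series and exhibits a denominator for it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of results}

Fix a field $K$ and an integer $r \ge 1$, and put $R=K[x_{i,j} : 1 \le i \le r,\ j \in \bN]$. We picture the variables as a matrix whose columns are permuted by the infinite symmetric group $S_{\infty}$. Write $R_n$ for the polynomial ring on the columns $0, \ldots, n$. A homogeneous ideal $I \subset R$ has truncations $I_n=I \cap R_n$, and their ordinary Hilbert series assemble into
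\begin{displaymath}
H_I(s,t) = \sum_{n \ge 0} H_{I_n}(t) s^n.
\end{displaymath}
Our subject is the following theorem of Nagel--R\"omer \cite{NR}.

\begin{theorem} \label{mainthm}
If $I$ is stable under $S_{\infty}$, or merely under the monoid $\Inc(\bN)$ of increasing maps $\bN \to \bN$, then $H_I(s,t)$ is rational in $s$ and $t$.
\end{theorem}

The original proof is a double induction involving a family of submonoids of $\Inc(\bN)$. Krone--Leykin--Snowden \cite{KLS} found a much shorter one, and Nagel \cite{Nagel} later combined the two methods to treat modules. The proof in \cite{KLS} encodes monomials in a finite alphabet, singles out a normal form, and shows that the normal forms of the monomials in the initial ideal make up a regular language. It quotes three theorems: $R$ is $\Inc(\bN)$-noetherian, regular languages are closed under intersection, and regular languages have rational generating functions.

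The proof given here has no finite encoding, normal forms, regular expressions or automata. One induction (Theorem~\ref{thm:count}) takes their place. The only finiteness statement we need is Higman's lemma, which also underlies the earlier proofs, and we include its one-paragraph proof.

\begin{remark}
The argument applies to every invariant chain of ideals $I_n \subset R_n$, including those that are not the truncations of an ideal of $R$; see Theorem~\ref{thm:chain}.
\end{remark}

\begin{remark}
Nagel--R\"omer also describe the shape of the denominator, which is not obtained in \cite{KLS}. This shape can be read off from our recursion, with explicit factors; see Proposition~\ref{prop:denom}.
\end{remark}

\subsection{Overview of proof}

A monomial of $R_n$ is a sequence of $n+1$ columns, and we call such a sequence a word. By Higman's lemma, the initial monomials of the ideals $I_n$ are the words into which some member of a finite list $u_1, \ldots, u_k$ embeds. Delete the first column of such a word. What remains is subject to a condition of the same kind, in which each $u_i$ is either unchanged or has lost its own first column. The generating function of the list is therefore a linear combination of itself and the generating functions of lists of smaller total length, and we solve this equation.

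The ingredients have precedents. Treating columns as letters is standard in proofs of noetherianity; see \cite{HS} and \cite[\S 3]{NR}. Both \cite{NR} and \cite{KLS} pass to initial monomials. The closest relative of our recursion is \cite[\S 6]{NR}, where a column is removed by means of colon ideals and exact sequences. The case of a single word is known: see G\"unt\"urk\"un--Nagel \cite{GN}, who use a recursion on columns, and Bj\"orner--Sagan \cite{BS}. Deleting a first letter is Brzozowski's derivative of a language \cite{Brzozowski}, which La Scala \cite{LaScala} has applied to noncommutative Hilbert series. Our contribution is to run the recursion on the list of generating words itself, so that it visibly terminates and its coefficients are visibly rational.

\subsection{Outline}

Higman's lemma is recalled and proved in \S \ref{s:background}. The recursion is in \S \ref{s:monomial}, and \S \ref{s:general} deduces Theorem~\ref{mainthm} from it. The last section, which the proof does not use, concerns computation and denominators.

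\subsection{Notation}

The set $\bN$ contains $0$, and ``increasing'' always means strictly increasing. A map $\varphi$ of column indices acts on polynomials by $x_{i,j} \mapsto x_{i,\varphi(j)}$. We put $A=K[y_1, \ldots, y_r]$.

\section{Background on words} \label{s:background}

A {\bf letter} is a monomial of $A$, possibly $1$. A {\bf word} is a finite sequence of letters, possibly empty. We write $(b,w)$ for the word $w$ with the letter $b$ placed in front. For words $u=(a_0, \ldots, a_m)$ and $w=(b_0, \ldots, b_n)$, an {\bf embedding} of $u$ in $w$ is an increasing map $\varphi \colon \{0, \ldots, m\} \to \{0, \ldots, n\}$ such that $a_j \mid b_{\varphi(j)}$ for all $j$. We write $u \le w$ if there is one. The empty word embeds in every word.

The next result is due to Higman \cite{Higman}, and the proof to Nash-Williams \cite{NW}.

\begin{proposition} \label{prop:higman}
Every set $U$ of words has finitely many members $u_1, \ldots, u_k$ such that each $w \in U$ satisfies $u_i \le w$ for some $i$.
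\end{proposition}

\begin{proof}
Call an infinite sequence of words {\bf bad} if no term embeds in a later one. If the claim fails, then picking members of $U$ one at a time produces a bad sequence. Now choose words $w_1, w_2, \ldots$ in turn, taking $w_n$ as short as possible subject to $w_1, \ldots, w_n$ beginning some bad sequence. The resulting sequence is bad, so no term is empty; write $w_n=(a_n,v_n)$. Every sequence in $\bN$ has an infinite non-decreasing subsequence. Applying this to each of the $r$ exponents in turn, we find $n_1<n_2<\cdots$ with $a_{n_1} \mid a_{n_2} \mid \cdots$. Then
\begin{displaymath}
w_1, \ldots, w_{n_1-1}, v_{n_1}, v_{n_2}, \ldots
\end{displaymath}
is bad: $w_i \le v_{n_j}$ with $i<n_1$ would give $w_i \le w_{n_j}$, and $v_{n_i} \le v_{n_j}$ with $i<j$ would give $w_{n_i} \le w_{n_j}$. As $v_{n_1}$ is shorter than $w_{n_1}$, this contradicts the choice of $w_{n_1}$.
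\end{proof}

\section{Counting monomials} \label{s:monomial}

\begin{lemma} \label{lem:delete}
Let $a,b$ be letters and let $v,w$ be words. Then
\begin{displaymath}
(a,v) \le (b,w) \iff
\begin{cases}
v \le w & \text{if $a \mid b$,} \\
(a,v) \le w & \text{if $a \nmid b$.}
\end{cases}
\end{displaymath}
\end{lemma}

\begin{proof}
An embedding with $\varphi(0)=0$ exists exactly when $a \mid b$ and $v \le w$. An embedding with $\varphi(0)>0$ exists exactly when $(a,v) \le w$, and this condition implies $v \le w$.
\end{proof}

Let $\len(w)$ be the number of letters of a word $w$, and let $\deg(w)$ be the sum of their degrees. Only finitely many words have a given length and degree. For a list of words $\bu=(u_1, \ldots, u_k)$ we may thus define
\begin{displaymath}
\langle \bu \rangle = \{ w : u_i \le w \text{ for some } i \}, \qquad
F_{\bu} = \sum_{w \in \langle \bu \rangle} s^{\len(w)} t^{\deg(w)} \in \bZ[[s,t]].
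\end{displaymath}

\begin{theorem} \label{thm:count}
The series $F_{\bu}$ is rational.
\end{theorem}

\begin{proof}
We induct on $\sum_i \len(u_i)$. If $k=0$ then $F_{\bu}=0$. If some $u_i$ is empty then $\langle \bu \rangle$ consists of all words, and
\begin{equation} \label{eq:base}
F_{\bu} = \sum_{n \ge 0} \frac{s^n}{(1-t)^{rn}} = \frac{(1-t)^r}{(1-t)^r-s}.
\end{equation}
Otherwise write $u_i=(a_i,v_i)$. Define the {\bf type} of a letter $b$ to be the set $\{i : a_i \mid b\}$. For $S \subset \{1, \ldots, k\}$, let $h_S$ be the sum of $t^{\deg(b)}$ over the letters $b$ of type $S$. The letters whose type contains a set $T$ are the multiples of $a_T=\lcm(a_i : i \in T)$, where $a_{\emptyset}=1$. By inclusion--exclusion,
\begin{equation} \label{eq:h}
h_S = \sum_{T \supset S} (-1)^{|T \setminus S|} \frac{t^{\deg(a_T)}}{(1-t)^r},
\end{equation}
so $h_S$ is rational.

Let $\bu^S$ be the list obtained from $\bu$ by replacing $u_i$ with $v_i$ for each $i \in S$. If $b$ has type $S$, then Lemma~\ref{lem:delete} says that $(b,w) \in \langle \bu \rangle$ if and only if $w \in \langle \bu^S \rangle$. The empty word is not in $\langle \bu \rangle$, so sorting words by the type of their first letter gives $F_{\bu} = s \sum_S h_S F_{\bu^S}$. Since $\bu^{\emptyset}=\bu$, this means
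\begin{equation} \label{eq:rec}
F_{\bu} = \frac{s}{1-s h_{\emptyset}} \sum_{S \ne \emptyset} h_S F_{\bu^S}.
\end{equation}
Each list on the right has smaller total length than $\bu$, so its series is rational by induction.
\end{proof}

\section{General ideals} \label{s:general}

An {\bf invariant chain} is a sequence of homogeneous ideals $I_n \subset R_n$, for $n \in \bN$, such that $\varphi(I_m) \subset I_n$ for every increasing map $\varphi \colon \{0, \ldots, m\} \to \{0, \ldots, n\}$. Such a map extends both to an element of $S_{\infty}$ and to an element of $\Inc(\bN)$. The truncations of an ideal as in Theorem~\ref{mainthm} therefore form an invariant chain, and that theorem is a special case of the following one.

\begin{theorem} \label{thm:chain}
Let $(I_n)$ be an invariant chain, and put $H=\sum_{n \ge 0} H_{I_n}(t) s^n$. Then $sH=F_{\bu}$ for some finite list of words $\bu$. In particular, $H$ is rational.
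\end{theorem}

\begin{proof}
Order the variables by column, and within a column by row. Order the monomials lexicographically, and let $\ini(f)$ be the largest monomial of a polynomial $f \ne 0$. This order is preserved by multiplication by a monomial, and also by increasing maps of column indices, since these preserve the order of the variables.

Words $w=(b_0, \ldots, b_n)$ of length $n+1$ correspond bijectively to monomials of $R_n$, via
\begin{displaymath}
x^w = \prod_{j=0}^n b_j(x_{1,j}, \ldots, x_{r,j}).
\end{displaymath}
Let $U_n$ be the set of words $w$ of length $n+1$ such that $x^w=\ini(f)$ for some non-zero homogeneous $f \in I_n$, and put $U=\bigcup_{n \ge 0} U_n$. By Gaussian elimination, the dimension of each graded piece of $I_n$ equals the number of distinct initial monomials of its non-zero elements. Hence
\begin{displaymath}
sH = \sum_{w \in U} s^{\len(w)} t^{\deg(w)}.
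\end{displaymath}

Suppose that $u \in U_m$, say $x^u=\ini(f)$ with $f \in I_m$ homogeneous, and that $\varphi$ embeds $u$ in a word $w$ of length $n+1$. Then $x^w=g\, \varphi(x^u)$ for a monomial $g \in R_n$. The homogeneous polynomial $g\, \varphi(f)$ lies in $I_n$ and has initial monomial $x^w$, so $w \in U$. Consequently the list $\bu$ that Proposition~\ref{prop:higman} extracts from $U$ satisfies $U=\langle \bu \rangle$. Thus $sH=F_{\bu}$, which is rational by Theorem~\ref{thm:count}.
\end{proof}

\section{An algorithm and a denominator} \label{s:algorithm}

Formulas \eqref{eq:base}, \eqref{eq:h} and \eqref{eq:rec} are an algorithm for computing $F_{\bu}$. It only meets lists whose $i$th member is a suffix of $u_i$, and there are $\prod_i (\len(u_i)+1)$ of these.

Suppose that $I$ is generated by the $\Inc(\bN)$-orbits of non-constant monomials $x^{u_1}, \ldots, x^{u_k}$, with the words $u_i$ chosen not to end in the letter $1$. Then $x^w \in I$ exactly when $w \in \langle \bu \rangle$, so $H_I=F_{\bu}/s$. For a general ideal, one first computes generators of the initial ideal, as in \cite[\S 5]{KLS}.

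\begin{example} \label{ex}
Take $r=1$, drop the row index, and let $I$ be generated by the orbits of $x_0^3$ and $x_0x_1$. Then $\bu=((y^3),(y,y))$, and
\begin{displaymath}
h_{\emptyset}=1, \qquad h_{\{1\}}=0, \qquad h_{\{2\}}=t+t^2, \qquad h_{\{1,2\}}=\frac{t^3}{1-t}.
\end{displaymath}
The list $\bu'=\bu^{\{2\}}=((y^3),(y))$ has the same first letters, and hence the same $h_S$. With $E=(1-t)/(1-s-t)$, the recursion reads
\begin{displaymath}
F_{\bu'} = \frac{s}{1-s} \cdot \frac{t}{1-t}\, E, \qquad
F_{\bu} = \frac{s}{1-s} \Big( (t+t^2) F_{\bu'} + \frac{t^3}{1-t}\, E \Big).
\end{displaymath}
Therefore
\begin{displaymath}
H_I(s,t) = \frac{t^2(s+t)}{(1-s)^2(1-s-t)}.
\end{displaymath}
This agrees with the direct count $H_{R_n/I_n}(t)=1+(n+1)(t+t^2)$.
\end{example}

In \eqref{eq:rec}, the series $h_{\emptyset}$ is the Hilbert series of $A/(a_1, \ldots, a_k)$. This leads to a denominator for $F_{\bu}$. Put
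\begin{displaymath}
D_{\bu} = \prod \big( 1 - s H_{A/(c_1, \ldots, c_k)}(t) \big),
\end{displaymath}
where the product runs over all ways of choosing one position in each $u_i$, and $c_i$ is the letter of $u_i$ in the chosen position. Every factor belongs to the ring $\Lambda=\bZ[s,t,(1-t)^{-1}]$, by \eqref{eq:h}.

\begin{proposition} \label{prop:denom}
We have $((1-t)^r-s)\, D_{\bu} F_{\bu} \in \Lambda$.
\end{proposition}

\begin{proof}
We follow the induction in Theorem~\ref{thm:count}. The case $k=0$ is trivial. If some $u_i$ is empty, then $D_{\bu}=1$ and \eqref{eq:base} applies. Otherwise $1-sh_{\emptyset}$ is the factor of $D_{\bu}$ in which every first position is chosen, while $D_{\bu^S}$ is the product of the factors in which no $u_i$ with $i \in S$ has its first position chosen. So $(1-sh_{\emptyset}) D_{\bu^S}$ divides $D_{\bu}$ in $\Lambda$ whenever $S \ne \emptyset$, and the claim follows from \eqref{eq:rec}.
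\end{proof}

The Hilbert series of a non-zero graded quotient of $A$ has the form $f(t)/(1-t)^d$, with $0 \le d \le r$, $f \in \bZ[t]$ and $f(1)>0$. Thus $H_I$ has a denominator that is a power of $1-t$ times a product of polynomials $(1-t)^d-sf(t)$ of this kind, which is the shape found in \cite{NR}. In Example~\ref{ex} the proposition gives exactly the reduced denominator, though in general some factors cancel.

\end{document}
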